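\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Lattice path polymatroids and betweenness]{A short proof of the
  excluded-minor theorem for lattice path polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin, Chun, and Fife showed that the Boolean excluded minors for
  lattice path polymatroids fall into nine types. We give a short,
  self-contained proof. Betweenness of sets defines a graph whose
  components are paths exactly when the polymatroid is lattice path.
  The nine types come from a triple with no member between the other
  two, from a vertex with three neighbors, and from a cycle.
\end{abstract}

\maketitle

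\section{Introduction}

A \emph{polymatroid} on a finite set $E$ is a non-decreasing,
submodular function $\rho:2^E\to\mathbb{Z}$ with $\rho(\emptyset)=0$.
It is \emph{Boolean} if there are finite sets $s(e)$, for $e\in E$,
such that
\[
  \rho(X)=\Bigl|\bigcup_{e\in X}s(e)\Bigr|
  \qquad\text{for all }X\subseteq E.
\]
We call $s$ a \emph{presentation} of $\rho$, the sets $s(e)$ its
\emph{supports}, and their members \emph{indices}. A presentation can
also be specified by giving the set $A_i=\{e:i\in s(e)\}$ for each
index $i$.

Write $[n]$ for $\{1,2,\ldots,n\}$. Let $P$ and $Q$ be paths of unit
east and north steps from $(1,0)$ to $(n,k)$, with $P$ nowhere above
$Q$. Let $\ell_i$ and $r_i$ be the first coordinates of the $i$th
north steps of $Q$ and $P$, respectively. The sequences in $[n]$ that
arise in this way are exactly those with
\begin{equation}\label{eq:paths}
  \ell_1\leq\cdots\leq\ell_k,\qquad r_1\leq\cdots\leq r_k,\qquad
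  \ell_i\leq r_i\ \text{ for all } i\in[k].
\end{equation}
The intervals $A_i=[\ell_i,r_i]$ present a Boolean polymatroid on
$[n]$. These polymatroids and their isomorphic copies are Schweig's
\emph{lattice path polymatroids} \cite{Schweig1,Schweig2}. We count
the polymatroid on the empty set among them.

Mat\'u\v{s} \cite{Matus} determined the excluded minors for Boolean
polymatroids. Bonin, Chun, and Fife \cite{BCF} determined those for
lattice path polymatroids within the Boolean class: they are the
Boolean cycles, four types $T_1,\ldots,T_4$ on three elements, and
four types $F_1,\ldots,F_4$ on four elements. Their proof deletes an
element from an excluded minor, orders what remains, and works through
the many ways in which the element can fail to fit into that order.

The set systems given by \eqref{eq:paths} have also been studied as
$D$-interval hypergraphs and, through their incidence graphs, as
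bipartite permutation graphs \cite{SBS} or proper interval bigraphs.
Moore \cite{Moore} found their forbidden submatrices, and the
certifying algorithm of Hell and Huang \cite{HH} yields another proof
of that result; Safe \cite{Safe} describes these connections. One
could deduce the theorem of \cite{BCF} from there, but this takes both
the forbidden-submatrix theorem and a further analysis to reach the
nine types, since removing an arbitrary index is not a minor
operation.

Our proof uses none of these results, and it reaches the nine types
directly. We join two supports by an edge if they intersect and no
other support lies between them. The polymatroid is lattice path
precisely when this graph is a disjoint union of paths. Once triples
have been dealt with, a vertex with three neighbors gives type $F_2$
or $F_3$, and a cycle gives a Boolean cycle or type $F_1$ or $F_4$. No
ordering ever has to be repaired, and supports that contain one
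another need no separate treatment.

The point of view is borrowed from metric geometry. Metric betweenness
goes back to Menger \cite{Menger}. A classical theorem says that a
metric space in which every triple has one point between the other two
embeds in the line, apart from one family of four-point spaces; see
\cite{Menger,RR} and, for another proof in the finite case,
\cite{Szabo1}. Our argument can be read as a local version of that
theorem, in which only intersecting sets are compared and types $F_1$
and $F_4$ are the four-point exceptions. Our graph is the adjacency
graph of a finite metric space (see \cite{Szabo2}) with the edges
between disjoint sets removed. We prove every fact about betweenness
that we use.

Section \ref{sec:background} covers minors and betweenness. Section
\ref{sec:orderings} characterizes lattice path polymatroids by the
graph. Section \ref{sec:types} describes the nine types and verifies
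that they are excluded minors. Section \ref{sec:main} shows that there
are no others and ends with the main result, Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

Let $\rho$ be a polymatroid on $E$ and let $A\subseteq E$. For
$X\subseteq E-A$, set $\rho_{\del A}(X)=\rho(X)$ and
$\rho_{/A}(X)=\rho(X\cup A)-\rho(A)$. These are the \emph{deletion}
and the \emph{contraction} of $A$, and a \emph{minor} is the result of
a sequence of such operations. A deletion is also called a
\emph{restriction}. If $s$ presents $\rho$, then the sets $s(e)$, for
$e\in E-A$, present $\rho_{\del A}$, and the sets $s(e)-S$ present
$\rho_{/A}$, where $S=\bigcup_{f\in A}s(f)$.

Supports will be vertices of a graph, so we often denote them by
lower-case letters. Two sets \emph{meet} if their intersection is
nonempty. For finite sets $x$, $y$, and $z$, we say that $y$ is
\emph{between} $x$ and $z$ if
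\[
  x\cap z\subseteq y\subseteq x\cup z,
\]
that is, if $y$ agrees with $x$ and $z$ on each index on which they
agree with each other. Let $\sd$ denote symmetric difference. The
indices on which this requirement fails are those in
$(x\sd y)\cap(y\sd z)$. Since $x\sd z=(x\sd y)\sd(y\sd z)$, each of
the following statements is equivalent to $y$ being between $x$ and
$z$:
\begin{itemize}
\item[(B1)] $x\sd y$ and $y\sd z$ are disjoint;
\item[(B2)] $x\sd y\subseteq x\sd z$;
\item[(B3)] $|x\sd y|+|y\sd z|=|x\sd z|$.
\end{itemize}
In any presentation of $\rho$,
\begin{align*}
  |s(e)\cap s(f)|&=\rho(e)+\rho(f)-\rho(\{e,f\}),\\
  |s(e)\sd s(f)|&=2\rho(\{e,f\})-\rho(e)-\rho(f).
\end{align*}
Hence $\rho$ alone determines which supports are empty, which are
equal, which meet, and, by (B3), which are between which. In
particular, property (L) and the graph $H(\rho)$ in the next section
do not depend on the presentation.

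\section{Lattice path orderings and straight paths}\label{sec:orderings}

We begin by restating \eqref{eq:paths} in terms of betweenness. One of
the two inclusions in property (L) was observed in
\cite[Section 3]{BCF}.

\begin{lemma}\label{lem:order}
  A Boolean polymatroid on $E$ is lattice path if and only if $E$ has
  a linear order with the following property:
  \begin{itemize}
  \item[\emph{(L)}] if $e<f<g$ and $s(e)$ meets $s(g)$, then $s(f)$ is
    between $s(e)$ and $s(g)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let the sets $A_i=[\ell_i,r_i]$ satisfy \eqref{eq:paths}, let
  $e<f<g$, and let $i\in s(e)\cap s(g)$. Then $i\in s(f)$ since $A_i$
  is an interval. Now let $j\in s(f)$. If $j\leq i$, then
  $\ell_j\leq\ell_i\leq e<f\leq r_j$, so $j\in s(e)$. Symmetrically,
  if $j\geq i$, then $j\in s(g)$. Thus (L) holds.

  Conversely, assume that (L) holds for the usual order on $E=[n]$.
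  Then each $A_i$ is an interval $[\ell_i,r_i]$. Number the indices so
  that the pairs $(\ell_i,r_i)$ are in lexicographic order. If $i<j$
  and $r_j<r_i$, then $\ell_i<\ell_j\leq r_j<r_i$, so (L) fails for
  $(e,f,g)=(\ell_i,\ell_j,r_i)$. Thus \eqref{eq:paths} holds.
\end{proof}

Property (L) survives deleting elements, and it survives removing a
fixed set from all supports. So the class of lattice path polymatroids
is minor-closed.

For a Boolean polymatroid $\rho$, let $H(\rho)$ be the simple graph
whose vertices are the distinct nonempty supports, with two vertices
adjacent when they meet and no third vertex is between them.

Call a walk $x_0,x_1,\ldots,x_t$ in $H(\rho)$ \emph{straight} if $x_0$
meets $x_t$ and the sets $x_{h-1}\sd x_h$, for $h\in[t]$, are pairwise
disjoint. For $p<q$, the set $x_p\sd x_q$ is then the union of the
nonempty sets $x_{h-1}\sd x_h$ with $p<h\leq q$. So a straight walk is
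a path, and (B1) gives the following two facts.
\begin{itemize}
\item[(P1)] Every vertex of a straight path is between its ends.
\item[(P2)] If $x$ meets $z$ and $y$ is between them, then a straight
  path from $x$ to $y$ followed by a straight path from $y$ to $z$ is
  a straight path.
\end{itemize}

\begin{lemma}\label{lem:straight}
  If vertices $x$ and $z$ of $H(\rho)$ meet, then a straight path
  joins them.
\end{lemma}

\begin{proof}
  We induct on $|x\sd z|$. The claim is clear if $x$ and $z$ are equal
  or adjacent. Otherwise some third vertex $y$ is between them. It
  contains $x\cap z$, so it meets both. By (B3), both $|x\sd y|$ and
  $|y\sd z|$ are less than $|x\sd z|$. Apply the induction hypothesis
  to these two pairs, and then apply (P2).
\end{proof}

\begin{lemma}\label{lem:graph}
  A Boolean polymatroid $\rho$ is lattice path if and only if every
  component of $H(\rho)$ is a path.
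\end{lemma}

\begin{proof}
  Given an order that satisfies (L), choose one element with each
  nonempty support, and order the vertices as these elements are
  ordered. By (L), only consecutive vertices can be adjacent, so every
  component is a path.

  For the converse, list the vertices one component at a time, each in
  its path order. Order $E$ by putting the elements with empty support
  first and arranging the rest as their supports are listed, breaking
  ties arbitrarily. Let $e<f<g$, where $s(e)$ meets $s(g)$. By Lemma
  \ref{lem:straight}, a straight path joins $s(e)$ and $s(g)$. It is
  the only path joining them, so it passes through $s(f)$. Now (P1)
  gives (L).
\end{proof}

\section{Boolean cycles and the excluded minors with three or four
  elements}\label{sec:types}

We recall the nine types from \cite{BCF}. Each is defined by a
presentation, with the elements taken in any order.

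For $n\geq3$, a \emph{Boolean $n$-cycle} has the supports
$Z_{2i-1}\cup Z_{2i}\cup Z_{2i+1}$, for $i\in[n]$. Here
$Z_1,\ldots,Z_{2n}$ are pairwise disjoint, those with odd subscripts
are nonempty, and $Z_{2n+1}=Z_1$.

Given three supports $a$, $b$, and $c$, let $Z=a\cap b\cap c$ and
\begin{align*}
  T&=a-(b\cup c), & U&=b-(a\cup c), & V&=c-(a\cup b),\\
  X&=(b\cap c)-a, & Y&=(a\cap c)-b, & W&=(a\cap b)-c.
\end{align*}
The three-element types are given by these conditions.
\begin{itemize}
\item[($T_1$)] None of $T,U,V,Z$ is empty.
\item[($T_2$)] None of $W,X,Y,Z$ is empty, but at least one of $T,U,V$
  is.
\item[($T_3$)] None of $T,U,W,Z$ is empty, and $V=X=Y=\emptyset$.
\item[($T_4$)] None of $T,W,Y,Z$ is empty, and $V=X=\emptyset$.
\end{itemize}
The four-element types have the following supports.
\begin{itemize}
\item[($F_1$)] $A\cup B$, $A\cup B\cup C$, $B\cup C\cup D$, and
  $B\cup D$, for pairwise disjoint sets $A,B,C,D$ of which only $D$
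  may be empty.
\item[($F_2$)] Three pairwise disjoint sets $A,B,C$, and a set $D$
  that meets each of them.
\item[($F_3$)] Sets $A'\subsetneq A$, and two disjoint sets $B$ and
  $C$, each of which meets $A'$ but not $A-A'$.
\item[($F_4$)] $A\cup B\cup C$, $B\cup C\cup D$, $C\cup D\cup G$, and
  $A\cup C\cup G$, for pairwise disjoint nonempty sets $A,B,C,D,G$.
\end{itemize}

The next two lemmas merge several of these types. The case check in
the first is essentially the one made for three-element polymatroids
in \cite[Section 4]{BCF}.

\begin{lemma}\label{lem:triple}
  Three supports meet pairwise, with none between the other two, if
  and only if they are as in a Boolean $3$-cycle or in one of the
  types $T_1$, $T_2$, $T_3$, and $T_4$.
\end{lemma}

\begin{proof}
  None of $a,b,c$ is between the other two exactly when $T\cup X$,
  $U\cup Y$, and $V\cup W$ are all nonempty. In each of the five cases
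  listed, this holds and the supports meet pairwise.

  For the converse, if $Z=\emptyset$, then $W$, $X$, and $Y$ are the
  pairwise intersections, so they are nonempty and we have a Boolean
  $3$-cycle. Assume that $Z\ne\emptyset$ and that neither $T_1$ nor
  $T_2$ occurs. By symmetry, $V=\emptyset$, so $W\ne\emptyset$. Hence
  $X$ or $Y$ is empty. By symmetry, $X=\emptyset$, so
  $T\neq\emptyset$. If $Y\ne\emptyset$, we have type $T_4$. If
  $Y=\emptyset$, then $U\ne\emptyset$ and we have type $T_3$.
\end{proof}

A \emph{rectangle} consists of four sets $x$, $x\sd I$,
$x\sd I\sd J$, and $x\sd J$, where $I$ and $J$ are disjoint and
nonempty and $x\not\subseteq I\cup J$. Any of the four sets can play
the role of $x$.

\begin{lemma}\label{lem:rectangle}
  Four supports form a rectangle if and only if they are as in type
  $F_1$ or $F_4$.
\end{lemma}

\begin{proof}
  Let $K=x-(I\cup J)$, and split each of $I$ and $J$ into its parts
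  inside and outside $x$. This shows that the rectangles are the
  families
  \[
    \bigl\{K\cup I_p\cup J_q : p,q\in\{0,1\}\bigr\}
  \]
  in which $K,I_0,I_1,J_0,J_1$ are pairwise disjoint and $K$,
  $I_0\cup I_1$, and $J_0\cup J_1$ are nonempty. The case in which all
  five sets are nonempty is type $F_4$, with
  $(A,B,C,D,G)=(I_0,J_0,K,I_1,J_1)$. In the remaining case, by
  symmetry, $J_0=\emptyset$ and $I_0\ne\emptyset$. This is type $F_1$,
  with $(A,B,C,D)=(I_0,K,J_1,I_1)$.
\end{proof}

\begin{lemma}\label{lem:excluded}
  If $\rho$ has one of the nine types, then $\rho$ is not lattice
  path, but all of its proper minors are.
\end{lemma}

\begin{proof}
  In every type, the supports are distinct and nonempty. For the first
  claim, by Lemma \ref{lem:graph}, it suffices to find a cycle or a
  vertex of degree three in $H(\rho)$.
  \begin{itemize}
  \item In types $T_1,\ldots,T_4$, the graph is a triangle by Lemma
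    \ref{lem:triple}.
  \item In a Boolean cycle and in type $F_2$, no index is in three
    supports, so any two supports that meet are adjacent. This gives a
    cycle and a vertex of degree three, respectively.
  \item In a rectangle, $x$ is adjacent to $x\sd I$ and $x\sd J$ by
    (B2). By symmetry, the graph has a $4$-cycle.
  \item In type $F_3$, the vertex $A'$ is adjacent to $A$, $B$, and
    $C$. Indeed, $B$ does not contain $A'\cap C$, nor does $C$ contain
    $A'\cap B$, and $A\not\subseteq A'\cup B\cup C$.
  \end{itemize}

  Now delete an element $e$. If $\rho$ is a Boolean cycle or has three
  elements, then $H(\rho_{\del e})$ is a subgraph of a path. In the
  other types, $H(\rho_{\del e})$ has three vertices and is not a
  triangle: in a rectangle, $x$ is between $x\sd I$ and $x\sd J$; in
  type $F_2$, any three supports include two disjoint ones; and in
  type $F_3$, the sets $B$ and $C$ are disjoint, while $A'$ is between
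  $A$ and each of them. So $\rho_{\del e}$ is lattice path. As in
  \cite[Section 2]{BCF}, this also settles $\rho_{/e}$, whose supports
  come from those of $\rho_{\del e}$ by removing the fixed set $s(e)$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

In view of Lemma \ref{lem:triple}, we study Boolean polymatroids
$\rho$ with the following property:
\begin{itemize}
\item[(C)] among any three vertices of $H(\rho)$ that meet pairwise,
  one is between the other two.
\end{itemize}
Assume (C), and let $a$ and $b$ be distinct neighbors of a vertex $x$.
By the definition of adjacency, neither of them is between $x$ and the
other. Therefore
\begin{equation}\label{eq:neighbors}
  \text{if $a$ meets $b$, then } a\cap b\subseteq x\subseteq a\cup b.
\end{equation}
We treat the two ways in which a component of $H(\rho)$ can fail to be
a path.

\begin{lemma}\label{lem:degree}
  If \emph{(C)} holds and some vertex of $H(\rho)$ has degree at least
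  three, then $\rho$ has a restriction of type $F_2$ or $F_3$.
\end{lemma}

\begin{proof}
  Let $a$, $b$, and $c$ be distinct neighbors of $x$. If they are
  pairwise disjoint, then together with $x$ they give type $F_2$. So
  assume that $a$ meets $b$. Then $x\subseteq a\cup b$ by
  \eqref{eq:neighbors}. Since $c$ meets $x$, it meets $a$ or $b$; say
  it meets $a$. Applying \eqref{eq:neighbors} to both pairs gives
  \begin{equation}\label{eq:squeeze}
    a\cap(b\cup c)\subseteq x\subseteq a\cup(b\cap c).
  \end{equation}
  If $b$ meets $c$, then \eqref{eq:squeeze} holds however the three
  neighbors are labeled, and by (C) we may take $a$ to be between $b$
  and $c$. Both ends of \eqref{eq:squeeze} are then $a$, which
  contradicts $x\ne a$. So $b\cap c=\emptyset$. Now \eqref{eq:squeeze}
  shows that $x\subsetneq a$ and that neither $b$ nor $c$ meets $a-x$.
  This is type $F_3$, with $A=a$ and $A'=x$.
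\end{proof}

\begin{lemma}\label{lem:cycle}
  If \emph{(C)} holds and some component of $H(\rho)$ is a cycle, then
  $\rho$ has a restriction that is a Boolean cycle or has type $F_1$
  or $F_4$.
\end{lemma}

\begin{proof}
  Choose $m\geq3$ vertices $x_1,\ldots,x_m$, in cyclic order, that cut
  the cycle into $m$ straight paths, with $m$ as small as possible.
  Such choices exist since each edge is a straight path. Cyclically
  consecutive chosen vertices meet.

  First let $m\geq4$. Suppose that two chosen vertices that are not
  cyclically consecutive meet. By Lemma \ref{lem:straight}, one of the
  two arcs that join them is straight. Each of these arcs has a chosen
  vertex in its interior, so discarding those interior to the straight
  arc leaves at least three and fewer than $m$. This contradicts the
  choice of $m$. Thus only consecutive chosen vertices meet. In
  particular, no index is in three of them, so $x_1,\ldots,x_m$ are
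  the supports of a Boolean $m$-cycle.

  Now let $m=3$. By (C), we may assume that $x_2$ is between $x=x_1$
  and $z=x_3$. By (P2), both arcs from $x$ to $z$ are straight. By
  (P1), every vertex of the cycle is between $x$ and $z$, and so
  contains the nonempty set $x\cap z$. Hence all vertices of the cycle
  meet pairwise.

  Let $a$ and $b$ be the two neighbors of $x$, and put $I=x\sd a$ and
  $J=x\sd b$. These sets are nonempty, and they are disjoint by
  \eqref{eq:neighbors} and (B1). By (B2), we have
  $I\cup J\subseteq x\sd z$, so $z\notin\{a,b\}$. On an index in $J$,
  both $b$ and $z$ differ from $x$ while $a$ does not, so $a$ is not
  between $b$ and $z$. Likewise, $b$ is not between $a$ and $z$. By
  (C), then, $z$ is between $a$ and $b$. Outside $I\cup J$, both $a$
  and $b$ agree with $x$, and hence so does $z$. Thus $z=x\sd I\sd J$
  and $x-(I\cup J)=x\cap z\ne\emptyset$. So $x,a,z,b$ form a
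  rectangle, and Lemma \ref{lem:rectangle} applies.
\end{proof}

The theorem of Bonin, Chun, and Fife follows.

\begin{thm}\label{thm:main}
  For a polymatroid $\rho$, the following statements are equivalent:
  \begin{enumerate}
  \item $\rho$ is a lattice path polymatroid;
  \item $\rho$ is Boolean, and none of its minors is a Boolean
    $n$-cycle with $n\geq3$ or has type $T_1$, $T_2$, $T_3$, $T_4$,
    $F_1$, $F_2$, $F_3$, or $F_4$;
  \item $\rho$ is Boolean, and none of its restrictions has one of
    these nine types.
  \end{enumerate}
\end{thm}

\begin{proof}
  Lattice path polymatroids are Boolean and form a minor-closed class,
  so (1) implies (2) by Lemma \ref{lem:excluded}. Restrictions are
  minors, so (2) implies (3). Assume (3). Lemma \ref{lem:triple} gives
  property (C). By Lemma \ref{lem:degree}, every vertex of $H(\rho)$
  has degree at most two, so every component is a path or a cycle.
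  Lemma \ref{lem:cycle} rules out cycles, and so (1) holds by Lemma
  \ref{lem:graph}.
\end{proof}

\end{document}
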